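\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\divi}{div}
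\DeclareMathOperator{\Spec}{Spec}

\title{Local volumes of Newton non-degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypersurface singularities, Newton diagram, normalized volume,
  weighted blow-up, stable degeneration.}
\subjclass[2020]{Primary: 14B05, 32S25; Secondary: 14J17, 32Q20}

\begin{document}

\begin{abstract}
  Chi Li conjectured that the normalized volume of a Newton non-degenerate klt
  hypersurface singularity is minimized by a valuation induced by a weighted
  blow-up of the ambient space. We disprove this in every dimension $n\geq3$,
  even if arbitrary coordinate changes are allowed. In each such dimension
  these valuations can miss the minimum by an arbitrarily large factor. We
  compute the minimizers of our examples; the resulting K-semistable cones
  have embedding dimension as large as $2n-1$.
\end{abstract}

\maketitle

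\section{Introduction}\label{sec:intro}

For a hypersurface singularity with non-degenerate Newton principal part, one
expects that a numerical invariant can be found by putting weights on the
coordinates. The formulas for the Milnor number \cite{Kou} and for the zeta
function of the monodromy \cite{Var} are the classical instances. We examine
this expectation for the \emph{local volume} $\hvol(X,o)$ of an
$n$-dimensional klt singularity. It was introduced by Li \cite{Li18} as the
infimum of the \emph{normalized volume} $\hvol(v)=A_X(v)^n\vol(v)$ over all
valuations $v$ centered at $o$.

The general predictions of \cite[Conjecture~7.1]{Li18} are now theorems. A
minimizer exists \cite{Blum}, is quasi-monomial \cite{Xu}, and is unique up to
scaling \cite{XZ21}. Its associated graded ring is finitely generated
\cite{XZ25} and defines a K-semistable cone \cite{LX18}, the \emph{stable
degeneration} of $(X,o)$. These results do not say how to find the minimizer.
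A further part of the same conjecture proposes an answer for hypersurfaces:
\begin{quote}
  \emph{For a (Newton non-degenerate) klt hypersurface singularity in
  $\C^{n+1}$, the minimizer is among the valuations induced by weighted
  blow-ups of $\C^{n+1}$.}
\end{quote}
This is known for the singularities of type $A_k$ in all dimensions
\cite{LL,LX20}, and for cones over K-semistable hypersurfaces
\cite{Li17,LL,LX20}. Weights on the coordinates also supply the upper bounds
for threefold hypersurfaces used in \cite{LiuXu,Liu25}.

We show that the conjecture is false. Weights on a system of local coordinates
define a filtration of the local ring of $X=\{f=0\}$. This filtration comes
from a valuation precisely when the initial form of $f$ is irreducible, and
then we speak of a \emph{weight valuation}, see \S\ref{ss:weights}. We allow
all positive real weights and all coordinate systems. Let $\Gamma_{n,k}$ be the
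Newton diagram of
\begin{equation}\label{eq:model}
  x\,(z_1^2+\dots+z_n^2)+z_1^k+\dots+z_n^k+x^k .
\end{equation}

\begin{theorem}\label{th:main}
  Let $n\geq3$ and $k\geq\max\{5,n-2\}$. Let $f$ be any polynomial with Newton
  diagram $\Gamma_{n,k}$ and non-degenerate Newton principal part. Then
  $X=\{f=0\}$ has an isolated klt singularity at the origin, and the following
  hold.
  \begin{enumerate}[(a)]
  \item The stable degeneration of $(X,0)$ has embedding dimension $n+2$. The
    minimizer is not a weight valuation in any coordinate system.
  \item The local volume is $\hvol(X,0)=8(n-2)^n/k$.
  \item Every weight valuation $v$, in every coordinate system, satisfies
    $\hvol(v)>(n-2)^n$.
  \end{enumerate}
\end{theorem}

Thus weight valuations miss the minimum by a factor greater than $k/8$. For
instance, the threefold \eqref{eq:model} with $n=3$ and $k=9$ has local volume
$8/9$, while all its weight valuations have normalized volume greater than
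$1$, see \ref{ex:nine}.

The reason is that $f$ has the shape $xp+g$, and the minimizer gives $x$ and
$p$ the same value. The function $p$ has no linear term, so it is not a
coordinate, but it becomes a new generator of the graded ring. This can be
made to happen repeatedly.

\begin{theorem}\label{th:codim}
  For every $n\geq3$ there is an isolated klt hypersurface singularity of
  dimension $n$, with non-degenerate Newton principal part, whose stable
  degeneration is a complete intersection of embedding dimension $2n-1$.
\end{theorem}

The conjecture can also be read more generously. If the exceptional divisor of
a weighted blow-up of $X$ is reducible, one may count each of its components
as a candidate. The minimizers in \ref{th:main} are such components. To treat
this reading, we call a valuation \emph{visible} in a coordinate system if $n$
of the coordinates have algebraically independent initial forms. This includes
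the weight valuations, and all divisors over the origin which are extracted by
toric modifications of $\C^{n+1}$, see \ref{lem:visible}.

\begin{theorem}\label{th:visible}
  Let $n\geq4$. There are isolated klt hypersurface singularities of dimension
  $n$ of each of the following kinds:
  \begin{enumerate}[(a)]
  \item the Newton principal part is non-degenerate in given coordinates, and
    the minimizer is not visible in these coordinates;
  \item the minimizer is not visible in any coordinate system.
  \end{enumerate}
\end{theorem}

We add a few remarks on the scope of these statements.
\begin{itemize}
\item The bound $n\geq3$ in \ref{th:main} is optimal. A two-dimensional klt
  hypersurface singularity is a quotient $\C^2/G$. Its minimizer is the
  restriction of the order of vanishing at $0\in\C^2$ \cite{LL,LX20}, which is
  a weight valuation for the $ADE$ normal form.
\item In the given coordinates the conjecture fails under both readings. After
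  a coordinate change it still fails for weight valuations, and without the
  non-degeneracy hypothesis it still fails for visible valuations. We do not
  decide whether the minimizer of a non-degenerate singularity always becomes
  visible after some coordinate change.
\item If a singularity from \ref{th:main} or \ref{th:codim} lies on a
  Gromov--Hausdorff limit of K\"ahler--Einstein Fano manifolds, its metric
  tangent cone is a further degeneration of the stable degeneration
  \cite{DS,LX18,LWX}. Hence that cone is not a hypersurface.
\end{itemize}

Several ingredients have precedents. Degenerating a hypersurface by making a
factor of its equation a new variable goes back to Mori \cite{Mori}.
Hypersurfaces $xp+g=0$ with $p$ and $g$ independent of $x$ are affine
modifications in the sense of \cite{KZ}, and a K-unstable Fano threefold of
this shape occurs in \cite{Alpha}. The K-stability of the cones
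$xu+z_1^a+z_2^b=0$ was determined in \cite{CS}. Our computation with
torus-invariant valuations follows the approach of \cite{LX18}.

Section~\ref{sec:val} collects the preliminaries. Section~\ref{sec:lower}
bounds the normalized volumes of weight valuations, with the help of two
elementary lemmas from the Appendix. Section~\ref{sec:cones} computes the local
volumes of the limiting cones, and Sections~\ref{sec:min} and~\ref{sec:comp}
complete the proofs.

\section{Valuations, weights and Newton diagrams}\label{sec:val}

\subsection{The local volume}\label{ss:local}

\begin{para}
  All varieties are complex. Let $(X,o)$ be a normal Gorenstein singularity of
  dimension $n$, with local ring $R$. For a real valuation $v$ centered at $o$
  put $\fa_\lambda(v)=\{h\in R: v(h)\geq\lambda\}$, and let $\gr_vR$ be the
  graded ring of this filtration. The \emph{volume} of $v$ is
  \[
    \vol(v)=\lim_{\lambda\to\infty}
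    \frac{\dim_\C R/\fa_\lambda(v)}{\lambda^n/n!}.
  \]
  We write $A_X(v)$ for the log discrepancy, see \cite{JM,Li18}. For a prime
  divisor $E$ over $X$ it equals $1+\ord_E\omega$, where $\omega$ is a
  generator of the canonical sheaf. It is linear on the cones of monomial
  valuations of a log resolution, and in general it is the supremum of its
  values on the retractions of $v$ to such cones.

  For $X$ klt, $\hvol(v)=A_X(v)^n\vol(v)$ is invariant under scaling of $v$; it
  is $\infty$ if $A_X(v)=\infty$. If $v$ is the minimizer, the stable
  degeneration is $\Spec\gr_vR$.
\end{para}

\begin{para}\label{facts}
  We will use the following results.
  \begin{enumerate}[(a)]
  \item \cite{Blum,Xu,XZ21} On a klt singularity, $\hvol$ has a minimizer. It
    is quasi-monomial and unique up to scaling. In particular, it is invariant
    under all automorphisms of the singularity.
  \item \cite{BL} In a $\mathbb{Q}$-Gorenstein flat family of klt singularities
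    over a normal base, the local volume is lower semicontinuous in the Zariski
    topology.
  \item \cite{Li17,LL,LX20} Let $V\subset\PP^{s-1}$ be a smooth Fano complete
    intersection with a K\"ahler--Einstein metric. Then the order of vanishing
    at the vertex is the minimizer of the affine cone over $V$.
  \end{enumerate}
  Part (c) applies to smooth quadrics of positive dimension. By \cite{AGP} it
  also applies to smooth intersections of two quadrics of dimension at least
  $2$.
\end{para}

\subsection{Weights and initial forms}\label{ss:weights}

\begin{para}
  Let $t_1,\dots,t_N$ be a regular system of parameters of
  $\cO=\cO_{\C^N,0}$, and let $w\in\R_{>0}^N$. Put $|w|=\sum_jw_j$. For
  $0\neq F\in\cO$, let $\wt(F)$ be the least weight of a monomial in the Taylor
  expansion of $F$. The \emph{initial form} $F^w\in\C[t]$ is the sum of the
  terms of this weight.

  The filtration by weight does not change if the $t_j$ are altered by terms of
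  sufficiently high order. Hence analytic or formal coordinates give no further
  filtrations.
\end{para}

\begin{lemma}\label{lem:weights}
  Let $F_1,\dots,F_c\in\cO$ have positive weights $d_1,\dots,d_c$, where $c<N$.
  Assume that the $F_i^w$ form a regular sequence and generate a prime ideal.
  Then the induced filtration of $R=\cO/(F_1,\dots,F_c)$ comes from a valuation
  $v_w$, and
  \[
    \gr_{v_w}R=\C[t]/(F_1^w,\dots,F_c^w),\qquad
    \vol(v_w)=\frac{\prod_id_i}{\prod_jw_j}.
  \]
  If $X=\Spec R$ is normal, then $A_X(v_w)\geq|w|-\sum_id_i$, with equality if
  $w$ is rational.
\end{lemma}

\begin{proof}
  The relations among the $F_i^w$ are Koszul relations, so they lift to the
  $F_i$. Therefore the $F_i^w$ generate the initial ideal. The graded ring is
  thus the stated domain, and the filtration comes from a valuation. Put
  $n=N-c$. As $s\to0^+$, the Hilbert series satisfies
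  \[
    \frac{\prod_i(1-e^{-sd_i})}{\prod_j(1-e^{-sw_j})}
    \sim\frac{\prod_id_i}{\prod_jw_j}\,s^{-n}.
  \]
  Karamata's Tauberian theorem gives the volume.

  Choose a $c\times c$ minor of $(\partial F_i^w/\partial t_j)$ which is
  non-zero in the graded ring. Let $S$ be the set of the $n$ columns not used,
  and let $J$ be the corresponding minor of $(\partial F_i/\partial t_j)$. Then
  $v_w(J)=\sum_id_i-\sum_{j\notin S}w_j$. The $t_j$ with $j\in S$ are
  algebraically independent in the graded ring, so $v_w$ restricts to the
  monomial valuation with weights $w_j$ on the field $K=\C(t_j:j\in S)$.

  The canonical sheaf of $X$ is generated by
  \[
    \omega=J^{-1}\Bigl(\prod_{j\in S}t_j\Bigr)\,\eta,\qquad
    \eta=\bigwedge_{j\in S}\frac{dt_j}{t_j}.
  \]
  The form $\eta$ has at most a simple pole along any prime divisor over $X$.
  Hence $A_X(v)\geq\sum_{j\in S}v(t_j)-v(J)$ for divisorial $v$. Retracting to
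  a log resolution of $\divi(J\prod_{j\in S}t_j)$ extends this inequality to
  all $v$. For $v=v_w$ its right-hand side is $|w|-\sum_id_i$.

  If $w$ is rational, then $v_w|_K$ is given by a toric divisor, along which
  $\eta$ has a simple pole. A simple pole stays simple in a finite field
  extension, so equality holds.
\end{proof}

\begin{definition}\label{def:weight}
  Let $X=\{f=0\}\subset\C^{n+1}$ be a normal hypersurface singularity. A
  \emph{weight valuation} of $X$ is a valuation $v_w$ as in \ref{lem:weights},
  for some coordinate system and some $w\in\R_{>0}^{n+1}$ such that $f^w$ is
  irreducible.
\end{definition}

The next lemma lets us identify a minimizer after re-embedding $X$ in a larger
space. It is a special case of the criterion of \cite{LX20,LX18}; we include
the short proof.

\begin{lemma}\label{lem:transfer}
  Let $F_1,\dots,F_c\in\C[t_1,\dots,t_N]$ vanish at the origin, and let $w$ be
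  a vector of positive rational weights. Put
  \[
    X=\{F_1=\dots=F_c=0\},\qquad X_0=\{F_1^w=\dots=F_c^w=0\}.
  \]
  Assume that the scheme $X_0$ is a klt variety of codimension $c$, and that
  $v_w$ is the minimizer of $(X_0,0)$. Then $(X,0)$ is klt, its minimizer is
  $v_w$, its stable degeneration is $X_0$, and $\hvol(X,0)=\hvol(X_0,0)$.
\end{lemma}

\begin{proof}
  Scale $w$ to an integral vector. The equations
  $\tau^{-d_i}F_i(\tau^{w_1}t_1,\dots,\tau^{w_N}t_N)=0$ define a family over
  the $\tau$-line. Near the zero section it is a flat family of complete
  intersections. Its fiber at $\tau=0$ is $X_0$, and all other fibers are
  isomorphic to $X$.

  A Gorenstein singularity is klt if and only if it is rational, and
  rationality is open in flat families \cite{Elkik}. So $(X,0)$ is klt, and
  $\hvol(X,0)\geq\hvol(X_0,0)$ by \ref{facts}(b). By \ref{lem:weights}, the
  valuations $v_w$ of $X$ and of $X_0$ have the same normalized volume, namely
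  $\hvol(X_0,0)$. Hence $v_w$ is the minimizer of $X$, and its graded ring is
  that of $X_0$.
\end{proof}

\subsection{The diagram \texorpdfstring{$\Gamma_{n,k}$}{Gamma}}\label{ss:diagram}

\begin{para}\label{newton}
  The \emph{Newton diagram} of a polynomial $f$ is the union of the compact
  faces of the convex hull of $\operatorname{supp}(f)+\R_{\geq0}^{n+1}$. For
  each such face, the terms of $f$ lying on it form a \emph{face polynomial}.
  The Newton principal part is \emph{non-degenerate} if no face polynomial has
  a critical point in $(\C^*)^{n+1}$.

  For a fixed support this holds for general coefficients. If it holds and $f$
  contains a power of each variable, then $f$ has at most an isolated
  singularity at the origin \cite{Kou}.
\end{para}

\begin{lemma}\label{lem:shape}
  Let $k\geq5$, and let $f$ have diagram $\Gamma_{n,k}$ and non-degenerate
  Newton principal part. Then
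  \[
    f=x\,p(x,z)+\tilde g(z),\qquad
    p\equiv q(z)\bmod (x)+(z)^3,\qquad
    \tilde g\equiv g(z)\bmod (z)^{k+1},
  \]
  where $q$ and $g$ are forms of degrees $2$ and $k$. Moreover:
  \begin{enumerate}[(a)]
  \item $f\equiv xq$ modulo terms of degree at least $4$;
  \item the quadric $Q=\{q=0\}\subset\PP^{n-1}$ is smooth, and $\{g=0\}$ meets
    it transversally.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Every monomial $x^az^b$ of $f$ satisfies
  \[
    (k-2)a+|b|\geq k\quad\text{and}\quad 2a+(k-1)|b|\geq2k .
  \]
  The first inequality gives the stated form of $f$. The second excludes $x^2$,
  $x^3$ and $x^2z_j$, which proves (a).

  Let $z^*\neq0$ be a point with $q(z^*)=0$. Let $q'$ and $g'$ be the
  restrictions of $q$ and $g$ to the smallest coordinate subspace containing
  $z^*$. Then $xq'$, $g'$ and $xq'+g'$ are face polynomials of $f$. If
  $dq(z^*)=0$, then $(1,z^*)$ is a critical point of $xq'$. If
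  $dg(z^*)=-\gamma\,dq(z^*)$, then $(\gamma,z^*)$ is a critical point of
  $xq'+g'$ when $\gamma\neq0$, and $z^*$ is a critical point of $g'$ when
  $\gamma=0$. In each case the variables which occur take non-zero values, so
  non-degeneracy is violated. This proves (b).
\end{proof}

\begin{example}\label{ex:nine}
  The polynomial \eqref{eq:model} with $n=3$ and $k=9$ is non-degenerate.
  Indeed, the only face polynomials for which this is not immediate are
  $\sum_{j\in S}(xz_j^2+z_j^9)$, for $\emptyset\neq S\subset\{1,2,3\}$. At a
  critical point in the torus, all $z_j^7$ with $j\in S$ are equal, and
  $\sum_{j\in S}z_j^2=0$. But no non-empty sum of at most three seventh roots
  of unity vanishes.
\end{example}

\section{The lower bound for weight valuations}\label{sec:lower}

\subsection{An estimate from the tangent cone}

Non-linear coordinate changes do not affect the lowest homogeneous part of $f$.
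This makes it possible to treat all coordinate systems at once.

\begin{proposition}\label{prop:lower}
  Let $n\geq3$, and let $f\equiv xq(z)$ modulo terms of degree at least $4$,
  where $q$ is a quadratic form of rank $n$ in $z_1,\dots,z_n$. For any
  coordinate system $t_0,\dots,t_n$ and any $w\in\R_{>0}^{n+1}$, the number
  $D=\wt(f)$ satisfies $D<|w|$ and
  \[
    \frac{(|w|-D)^n\,D}{w_0\cdots w_n}>(n-2)^n .
  \]
  In particular, if $\{f=0\}$ is klt, then $\hvol(v)>(n-2)^n$ for every weight
  valuation $v$.
\end{proposition}

\begin{proof}
  In the coordinates $t_j$, the cubic part of $f$ is a product $\ell\,\tilde q$
  of a linear and a quadratic form, and the restriction of $\tilde q$ to
  $\{\ell=0\}$ has rank $n$. We have $D\leq\wt(\ell\tilde q)$, and
  $D\geq3\min_jw_j$ because $f$ has order $3$. By \ref{lem:quadric} the
  hypothesis of \ref{lem:ineq} holds, which gives both inequalities. The last
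  statement follows from \ref{lem:weights}.
\end{proof}

\begin{remark}
  The constant cannot be improved independently of $k$. For $f$ as in
  \ref{lem:shape}, the weights $(k-2,1,\dots,1)$ have the irreducible initial
  form $xq+g$ and give the value $(n-2)^nk/(k-2)$.
\end{remark}

\section{The cones \texorpdfstring{$xu+g=0$}{xu+g=0}}\label{sec:cones}

\subsection{Invariant valuations}\label{ss:inv}

\begin{para}\label{setup}
  Let $Z$ be an affine klt variety of dimension $d\geq1$ whose canonical sheaf
  is freely generated by a form $\omega_Z$. Fix $o\in Z$ and a non-zero regular
  function $g$ with $g(o)=0$. Put
  \[
    Y=\{xu+g=0\}\subset Z\times\C^2,\qquad o'=(o,0,0).
  \]
  The group $\C^*$ acts on $Y$ by $(x,u)\mapsto(\mu x,\mu^{-1}u)$, and the
  weight decomposition is
  \begin{equation}\label{eq:decomp}
    \C[Y]=\bigoplus_{m\geq0}\C[Z]\,x^m\ \oplus\ \bigoplus_{m>0}\C[Z]\,u^m
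    \ \subset\ \C[Z][x^{\pm1}].
  \end{equation}
  The variety $Y$ is Gorenstein, being a hypersurface in $Z\times\C^2$. Its
  open sets $\{x\neq0\}$ and $\{u\neq0\}$ are isomorphic to $Z\times\C^*$, and
  the complement of their union has codimension $2$. Hence $Y$ is normal, and
  its canonical sheaf is freely generated by $\omega_Y=\omega_Z\wedge dx/x$.
\end{para}

\begin{lemma}\label{lem:inv}
  Let $v$ be a non-trivial $\C^*$-invariant quasi-monomial valuation with a
  center on $Y$, and let $v'$ be its restriction to $\C(Z)$. Then $v'$ is
  non-trivial and quasi-monomial, and $A_Y(v)=A_Z(v')$. If $v$ is centered at
  $o'$, then $v'$ is centered at $o$ and
  \[
    \vol(v)=\Bigl(\frac1{v(x)}+\frac1{v(u)}\Bigr)\vol(v')
    \geq\frac{4\vol(v')}{v'(g)} .
  \]
\end{lemma}

\begin{proof}
  The valuation ideals of $v$ are sums of weight spaces. Therefore
  \begin{equation}\label{eq:gauss}
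    v\Bigl(\sum_mh_mx^m\Bigr)=\min_m\bigl(v'(h_m)+m\,v(x)\bigr)
    \qquad(h_m\in\C(Z)).
  \end{equation}
  Put $a=v(x)\geq0$ and $b=v(u)\geq0$, so that $a+b=v'(g)$. If $v'$ were
  trivial, then $a=0$ and $v$ would be trivial.

  Quasi-monomial valuations are the Abhyankar valuations, and this property
  passes to subfields. So $v'$ is monomial on some log resolution $Z'\to Z$. By
  \eqref{eq:gauss}, $v$ is monomial on $Z'\times\PP^1$, once
  $Z'\times\{0,\infty\}$ is added to the boundary. The form $\omega_Y$ has
  simple poles along these two divisors, so they contribute nothing to the log
  discrepancy. Thus $A_Y(v)=A_Z(v')$.

  Now let $v$ be centered at $o'$. Then $a,b>0$, and $v'$ is centered at $o$.
  Let $c(\lambda)$ be the colength of $\fa_\lambda(v')$, which is $0$ for
  $\lambda\leq0$. By \eqref{eq:decomp} the colength of $\fa_\lambda(v)$ is
  \[
    \sum_{m\geq0}c(\lambda-ma)+\sum_{m>0}c(\lambda-mb)
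    \sim\Bigl(\frac1a+\frac1b\Bigr)\vol(v')\,\frac{\lambda^{d+1}}{(d+1)!}.
  \]
  Finally, $1/a+1/b\geq4/(a+b)$.
\end{proof}

\begin{proposition}\label{prop:step}
  In the situation of \ref{setup}, $Y$ is klt. Moreover, for rational
  $\gamma>0$:
  \begin{enumerate}[(a)]
  \item if $0\neq h\in\C[Z]$ and $(Z,\gamma\divi h)$ is log canonical, then so
    is $(Y,\gamma\divi h)$;
  \item if $(Z,\gamma\divi g)$ is log canonical, then
    $\hvol(Y,o')\geq4\gamma\,\hvol(Z,o)$;
  \item $\hvol(Z\times\C,(o,0))\geq(d+1)^{d+1}d^{-d}\,\hvol(Z,o)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The klt property and (a) can be checked on an equivariant log resolution. The
  exceptional divisors and the components of $\divi h$ are invariant, so both
  claims follow from $A_Y(v)=A_Z(v')$.

  For (b), let $v$ be the minimizer of $(Y,o')$. It is invariant and
  quasi-monomial by \ref{facts}(a). By \ref{lem:inv},
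  \[
    \hvol(v)\geq4\,\frac{A_Z(v')}{v'(g)}\cdot A_Z(v')^d\vol(v')
    \geq4\gamma\,\hvol(Z,o).
  \]

  For (c), let $v$ be the minimizer and $b$ its value on the coordinate of
  $\C$. The argument of \ref{lem:inv} gives $A(v)=A_Z(v')+b$ and
  $\vol(v)=\vol(v')/b$. By the inequality of arithmetic and geometric means,
  $(A+b)^{d+1}\geq(d+1)^{d+1}(A/d)^d\,b$ for $A=A_Z(v')$.
\end{proof}

\subsection{Cones over K\"ahler--Einstein complete intersections}

\begin{proposition}\label{prop:cone}
  Let $V\subset\PP^{s-1}$ be a smooth complete intersection of positive
  dimension and of degree $\delta$, with $K_V=\cO_V(-I)$ and $I>0$. Assume that
  $V$ has a K\"ahler--Einstein metric, and let $Z\subset\C^s$ be its affine
  cone. Let $g_1,\dots,g_r$ be forms of degrees $k_i\geq I$, each of which
  meets $V$ transversally. Put
  \[
    Y=\{x_1u_1+g_1=\dots=x_ru_r+g_r=0\}\subset Z\times\C^{2r},
    \qquad n=\dim Y .
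  \]
  Give the weight $1$ to the coordinates of $\C^s$, and the weight $k_i/2$ to
  $x_i$ and $u_i$. Then $Y$ is klt, $v_w$ is its minimizer at the origin, and
  \[
    \hvol(Y,0)=\delta\,I^n\prod_{i=1}^r\frac4{k_i}.
  \]
\end{proposition}

\begin{proof}
  The blow-up of the vertex is a log resolution of $(Z,\divi g_i)$. Its
  exceptional divisor has log discrepancy $I$ over $Z$, and $g_i$ vanishes
  along it to order $k_i$. Since $I/k_i\leq1$, the pair $(Z,(I/k_i)\divi g_i)$
  is log canonical. By \ref{facts}(c), $\hvol(Z,0)=\delta I^{n-r}$.

  Now introduce the equations one at a time. By \ref{prop:step}, every
  intermediate variety is klt, and its pair with $(I/k_i)\divi g_i$ is log
  canonical. Hence \ref{prop:step}(b) applies at each step and gives
  \[
    \hvol(Y,0)\geq\delta I^{n-r}\prod_i\frac{4I}{k_i}.
  \]
  By \ref{lem:weights}, $A_Y(v_w)=I$ and
  $\vol(v_w)=\delta\prod_ik_i/(k_i/2)^2$. So $v_w$ attains this bound.
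\end{proof}

\section{The minimizers}\label{sec:min}

\subsection{Proof of Theorem \ref{th:main}}

The singularity is isolated by \ref{newton}. Write $f=xp+\tilde g$ as in
\ref{lem:shape}. With a new variable $u$ we have
\[
  X\cong\{\,p(x,z)-u=0,\ \ xu+\tilde g(z)=0\,\}\subset\C^{n+2}.
\]
Give the weight $1$ to the $z_j$, and the weight $k/2$ to $x$ and $u$. Since
$k/2>2$, the initial forms of the two equations define
\[
  X_0=\{\,q(z)=0,\ \ xu+g(z)=0\,\}.
\]
By \ref{lem:shape}(b) and the assumption $k\geq n-2$, Proposition
\ref{prop:cone} applies to $X_0$, with $V=Q$, $\delta=2$, $I=n-2$ and $r=1$. By
\ref{lem:transfer}, $X$ is klt, its stable degeneration is $X_0$, and
$\hvol(X,0)=8(n-2)^n/k$. This proves (b).

Neither equation of $X_0$ has a linear term, so $X_0$ has embedding dimension
$n+2$. The graded ring of a weight valuation is generated by $n+1$ elements.
As the minimizer is unique up to scaling, this proves (a). Part (c) follows
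from \ref{lem:shape}(a) and \ref{prop:lower}. \qed

\subsection{Proof of Theorem \ref{th:codim}}

Put $r=n-2$, and choose integers $k_1\geq5$ and $k_{i+1}>2k_i$ for
$1\leq i<r$. Let $q,g_1,\dots,g_r$ be general forms in $z_1,z_2,z_3$ of degrees
$2,k_1,\dots,k_r$, and let $c_1,\dots,c_r$ be general constants. Define
\[
  f_0=q,\qquad f_i=x_if_{i-1}+g_i\quad(1\leq i\leq r),\qquad
  f=f_r+\sum_{i=1}^rc_ix_i^{k_r}.
\]
This is a polynomial in $n+1$ variables. Its coefficients are those of $q$ and
of the $g_i$, together with the $c_i$, each occurring once. So they are general
for the support of $f$, which contains a power of each variable. By
\ref{newton}, the principal part is non-degenerate and the singularity is
isolated.

Setting $u_i=f_{i-1}$ embeds $X=\{f=0\}$ in $\C^{2r+3}$, with equations
\[
  q-u_1,\qquad x_iu_i+g_i-u_{i+1}\quad(1\leq i<r),\qquad
  x_ru_r+g_r+\sum_ic_ix_i^{k_r}.
\]
Give the weight $1$ to the $z_j$, and the weight $k_i/2$ to $x_i$ and $u_i$. By
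the choice of the $k_i$, the initial forms define
\[
  X_0=\{q=x_1u_1+g_1=\dots=x_ru_r+g_r=0\}.
\]
Apply \ref{prop:cone} to the conic $V=\{q=0\}$, with $\delta=2$ and $I=1$, and
then apply \ref{lem:transfer}. It follows that $X$ is klt, with stable
degeneration $X_0$ and local volume $2\prod_i(4/k_i)$. The equations of $X_0$
have no linear terms, so its embedding dimension is $2r+3=2n-1$. \qed

\section{Components of exceptional divisors}\label{sec:comp}

\subsection{Visible valuations}

\begin{definition}
  Let $(X,0)\subset\C^{n+1}$ be a normal, singular hypersurface germ with local
  ring $R$. A valuation $v$ centered at $0$ is \emph{visible} in the
  coordinates $t_0,\dots,t_n$ if the initial forms of the $t_j$ generate a
  subalgebra of $\gr_vR$ of transcendence degree $n$.
\end{definition}

A weight valuation is visible in the coordinates which define it, since their
initial forms generate the whole graded ring.

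\begin{lemma}\label{lem:visible}
  Let $\widetilde X$ be the strict transform of $X$ under a modification of
  $\C^{n+1}$ which is toric in the coordinates $t_j$. If $E$ is a prime divisor
  over $0$ on the normalization of $\widetilde X$, then $\ord_E$ is visible in
  these coordinates.
\end{lemma}

\begin{proof}
  The image of $E$ in $\widetilde X$ has dimension $n-1$, and its generic point
  lies in some torus orbit. The function field of this image is generated by
  the restrictions of those Laurent monomials in the $t_j$ which are units
  along the orbit. Hence the field generated by the initial forms of the $t_j$
  contains $n-1$ algebraically independent elements of degree $0$. The initial
  form of $t_0$ has positive degree, so it is transcendental over them.
\end{proof}

\subsection{Proof of Theorem \ref{th:visible}}

\begin{para}\textbf{Part (a).}
  Let $\ell_1,\ell_2$ be general linear forms in $z_1,z_2,z_3$, and let
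  \[
    f=x_1\ell_1+x_2\ell_2+\sum_{j=1}^{n-4}b_jy_j^2
    +\sum_{j=1}^3c_jz_j^4+c_4x_1^4+c_5x_2^4
  \]
  with general constants $b_j,c_j$. By \ref{newton}, the principal part is
  non-degenerate and the singularity is isolated. It is of type $A_3$, so its
  minimizer is known \cite{LX20}; we derive it for completeness.

  Pass to the linear coordinates $x_i$, $u_i=\ell_i$, $y_j$ and $t=z_3$. Give
  the weight $n-2$ to $t$, and the weight $n-1$ to all the others. The quartic
  terms have weight at least $4(n-2)>2(n-1)$. So the initial form of $f$
  defines $X_0=Z\times\C$, where $Z\subset\C^n$ is the cone over a smooth
  quadric. By \ref{lem:weights},
  \[
    \hvol(v_w)=\frac{n^n}{(n-1)^{n-1}}\cdot2(n-2)^{n-1}
    \quad\text{on }X_0 .
  \]
  By \ref{facts}(c), this is the lower bound of \ref{prop:step}(c). Hence $v_w$
  is the minimizer of $X_0$, and also of $X=\{f=0\}$ by \ref{lem:transfer}.

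  Each $z_j$ is a linear combination of $t,u_1,u_2$ in which $t$ has a non-zero
  coefficient. So the initial forms of $z_1,z_2,z_3$ are all multiples of $t$.
  The original coordinates therefore give transcendence degree at most
  $2+(n-4)+1=n-1$.
\end{para}

\begin{para}\textbf{Part (b).}
  Let $q_1,q_2$ be general quadratic forms on $\C^{n+1}$, and let $g$ be a
  general form of degree $k\geq\max\{5,n-3\}$. Put $X=\{q_1q_2+g=0\}$. The
  pairs $(z,g)$ with $z\neq0$ and $q_1(z)q_2(z)+g(z)=0$ form a smooth variety.
  By generic smoothness, $X$ is smooth away from the origin.

  Embed $X$ in $\C^{n+3}$ by the equations $q_1-x$, $q_2-u$ and $xu+g$. Give the
  weight $1$ to the old coordinates, and the weight $k/2>2$ to $x$ and $u$. The
  initial forms define
  \[
    X_0=\{xu+g=0\}\subset Z\times\C^2,\qquad Z=\{q_1=q_2=0\}.
  \]
  Here $Z$ is the cone over a smooth intersection of two quadrics of dimension
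  $n-2\geq2$, with $I=n-3$. By \ref{facts}, \ref{prop:cone} and
  \ref{lem:transfer}, $X$ is klt and $v_w$ is its minimizer.

  Every non-zero linear form on $\C^{n+1}$ has value $1$, and every element of
  $\fm^2$ has value at least $2$, where $\fm$ is the maximal ideal of $(X,0)$.
  Hence the initial forms of any system of local coordinates on $\C^{n+1}$ are
  their linear parts. They generate $\C[Z]$, which has transcendence degree
  $n-1$. \qed
\end{para}

\section{Appendix}

\subsection{Two inequalities for weights}

Fix positive weights $w_0,\dots,w_n$ on the variables $t_0,\dots,t_n$, and put
$\sigma_j=\sum_{i\neq j}w_i$.

\begin{lemma}\label{lem:quadric}
  Let $\ell\neq0$ be a linear form, and let $q$ be a quadratic form whose
  restriction to $\{\ell=0\}$ has rank $n$. Then
  $\wt(\ell q)\leq w_j+2\sigma_j/n$ for some $j$.
\end{lemma}

\begin{proof}
  Among the variables occurring in $\ell$, let $t_j$ have the least weight, so
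  that $\wt(\ell)=w_j$. Solve $\ell=0$ for $t_j$ and substitute in $q$. This
  gives a form $q'$ of rank $n$ in the $t_i$ with $i\neq j$. Only variables of
  weight at least $w_j$ were substituted for $t_j$, so $\wt(q')\geq\wt(q)$.

  Since $\det q'\neq0$, there is a permutation $\pi$ of the indices $i\neq j$
  such that every monomial $t_it_{\pi(i)}$ occurs in $q'$. Summing their
  weights gives $n\wt(q')\leq2\sigma_j$.
\end{proof}

\begin{lemma}\label{lem:ineq}
  Let $n\geq3$, and assume that $3\min_iw_i\leq D\leq w_j+2\sigma_j/n$ for some
  $j$. Then $D<|w|$ and
  \[
    \varphi(D):=\frac{(|w|-D)^nD}{w_0\cdots w_n}>(n-2)^n .
  \]
\end{lemma}

\begin{proof}
  Put $D_+=w_j+2\sigma_j/n$ and $D_-=3w_m$, where $w_m=\min_iw_i$. Then
  $|w|-D_+=(n-2)\sigma_j/n>0$. The function $\log\varphi$ is concave on
  $(0,|w|)$, so it suffices to consider $D=D_+$ and $D=D_-$.

  For every $l$ we have $(\sigma_l/n)^n\geq\prod_{i\neq l}w_i$. Hence
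  \[
    \varphi(D_+)\geq(n-2)^n\,\frac{D_+}{w_j}>(n-2)^n .
  \]
  Since $w_m\leq\sigma_m/n$, we also have
  $|w|-D_-=\sigma_m-2w_m\geq(n-2)\sigma_m/n$. Therefore
  $\varphi(D_-)\geq3(n-2)^n$.
\end{proof}

\end{document}
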